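# Logarithmic breakdown of the 1/D expansion for directed polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinitely long directed polymer in $D$ transversal dimensions, with power-law correlated disorder, in the phase where the mean-field solution breaks replica symmetry continuously. We prove that its free energy exceeds the Mézard–Parisi value by at least $c\,\ln D/D$. The bound holds for the whole range $0<\gamma<2$ of the disorder exponent, uniformly as the confining mass is removed. The leading correction is therefore larger than the $D^{-4/3}$ term proposed by Parisi and Slanina, and the expansion in powers of $1/D$ fails already at first order. The proof combines Guerra's sum rule with exact equations of motion for the distances between replicas.

## 1 Introduction

Mean-field theory with broken replica symmetry gives a detailed description of elastic objects in random media. For a directed polymer it was developed by Mézard and Parisi [1]. Ben Arous and Kivimae [2] have proved that it gives the limiting free energy for smooth stationary covariances, when the dimension $D$ is sent to infinity before the length.

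Much less is known about the corrections. Goldschmidt [3] obtained a formal expression for the first correction to the self-energy and evaluated it in a replica symmetric case. Carlucci, De Dominicis and Temesvári [4] showed that the Hessian around the continuous solution has no negative eigenvalues. Parisi and Slanina [5] considered the infinitely long polymer at finite $D$. Using a symmetrized Gaussian wavefunction and a conjectured measure on permutations, they found a correction of order $D^{-4/3}$ to the free energy. Such a term would leave the first order of the $1/D$ expansion intact.

In this paper we show that the first order does not exist: $D$ times the correction diverges at least like $\ln D$. To our knowledge this is the first proof of a lower bound on the correction for this model.

The mechanism is suggested by spin glasses. There the overlap propagator at fixed nonzero overlap behaves like $k^{-3}$ [6]. If two mean-field systems of size $N$ are coupled with strength $\epsilon$, their overlaps accordingly differ by a variance of order $1/(N\epsilon^{3/2})$. Franz, Parisi and Ricci-Tersenghi [7] combined this behaviour with an interpolation formula to predict $N^{-3/4}$ corrections in the Sherrington–Kirkpatrick model. For that model at zero field, Aronow and Lopatto [8] proved by a different argument that the correction lies between orders $N^{-11/12}$ and $N^{-2/3}$. A polymer also has a longitudinal momentum, so one may guess a local variance

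$$
\frac1D\int\frac{dk}{(\epsilon+k^2)^{3/2}}\sim\frac1{D\epsilon},
$$

whose integral over $\epsilon$ diverges logarithmically. We prove this guess as a lower bound, in infinite volume and without using a loop expansion or an analytic continuation in the number of replicas.

Section 2 recalls the mean-field solution and states the result. In section 3 we couple the polymer to a hierarchical random force and derive the equations obeyed by its fluctuations. Section 4 projects these equations on the soft modes and completes the proof. The last section discusses what remains open.

## 2 Mean-field solution

The polymer is a path $\omega(t)\in\mathbb R^D$, with $t$ on a circle of length $L$. We set the temperature to one, which can be done by rescaling. The Hamiltonian is

$$
h[\omega]=\int dt\,\Big(\tfrac12|\partial_t\omega|^2+\tfrac12\mu|\omega|^2+V(t,\omega(t))\Big),
$$

where $V$ is a centered Gaussian field with

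$$
\overline{V(t,\omega)V(t',\omega')}=D\,\delta(t-t')\,B\big(|\omega-\omega'|^2/D\big),\qquad
B(r)=-\frac{g\,(\theta+r)^{1-\gamma}}{2(1-\gamma)} .
$$

Here $g>0$, $\theta\ge0$ and $0<\gamma<2$. At $\gamma=1$ we take $B=-\frac g2\ln(\theta+r)$. The pure power law of [5] is the case $\theta=0$. For $\gamma\le1$ only the differences of $V$ are defined, so we always subtract $V(t,0)$. This does not change $\overline{\ln Z}$.

The path integral is defined by slicing $t$ with a step $\eta$, and $Z$ is normalized to one at $V=0$. To regularize short distances we write

$$
\sigma(r)\equiv-2B'(r)=g(\theta+r)^{-\gamma}=g_\gamma\int_0^\infty d\lambda\,\lambda^{\gamma-1}e^{-\lambda(\theta+r)},
$$

and replace $B$ by the smooth function

$$
B_\Lambda(r)=B(r)-\frac{g_\gamma}2\int_\Lambda^\infty d\lambda\,\lambda^{\gamma-2}e^{-\lambda(\theta+r)},\qquad \sigma_\Lambda=-2B_\Lambda' .
$$

The free energy per unit length and per dimension is

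$$
F=-\frac{\overline{\ln Z}}{DL}+\frac{B_\Lambda(0)}2,\qquad
F_D=\liminf_{L\to\infty}\,\liminf_{\Lambda\to\infty}\,\liminf_{\eta\to0}F. \tag{1}
$$

The term $B_\Lambda(0)/2$ removes the interaction of a replica with itself, as in [5]. Raising $\Lambda$ adds an independent stationary potential, whose variance is compensated by this term. By Jensen's inequality $F$ is therefore nondecreasing in $\Lambda$, and a lower bound may be proved at any convenient cutoff.

The mean-field order parameter is a probability distribution for the off-diagonal self-energy $q$. Its distribution function $m(q)$ is the inverse of the usual Parisi function, and its support is an interval $[q_0,q_c]$. The effective mass $M$ and the squared distance $\bar r$ between two replicas satisfy [1]

$$
M(q)=\mu+\int_0^q m(p)\,dp,\qquad
\bar r(q)=M_c^{-1/2}+\frac12\int_q^{q_c}\frac{dp}{M(p)^{3/2}},\qquad
q=\sigma(\bar r(q)), \tag{2}
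$$

where $M_c=M(q_c)$, and the last equation holds on the support. Differentiating it gives the marginality condition

$$
\sigma'(\bar r(q))=-2M(q)^{3/2}. \tag{3}
$$

Let $r_c$ be the unique root of $r^3B''(r)=1$. The solution of (2) is

$$
q_c=\sigma(r_c),\qquad M_c=r_c^{-2},\qquad M(q)=\max\big(\mu,\,M_c\,(q/q_c)^{\kappa}\big),\qquad \kappa=\frac{2(1+\gamma)}{3\gamma}>1 .
$$

It exists for $\mu<M_c$, and $q_0$ is the point where the two entries of the maximum coincide. On $(q_0,q_c)$ the function $m=M'$ is smooth and has $m'>0$. Also $m(q_c^-)=(1+\gamma)r_c/[3(\theta+r_c)]<1$, and the remaining weight is an atom at $q_c$. The mean-field free energy is

$$
F_{\rm MP}=\frac{\sqrt{M_c}-\sqrt\mu}{2}-\frac14\int_0^{q_c}\frac{dq}{\sqrt{M}}+\frac12\int dm(q)\Big(B(\bar r)+\frac{q\bar r}2\Big). \tag{4}
$$

**Theorem.** *Fix $g>0$, $\theta\ge0$, $0<\gamma<2$ and $0<\mu_1<M_c$. There are constants $c>0$ and $D_0$ such that, for all $0<\mu\le\mu_1$ and all $D\ge D_0$,*

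$$
F_D-F_{\rm MP}\ \ge\ c\,\frac{\ln D}{D}. \tag{5}
$$

The reference energy $H_0$ of [5] contains a rescaled coupling $\hat g=g(1+O(1/D))$. This changes (4) by $O(1/D)$ and does not affect the conclusion.

From now on $c$ and $C$ denote positive constants depending only on $g,\theta,\gamma,\mu_1$. We assume that $D$ is large and choose $\Lambda=(\ln D)^2$.

## 3 Polymer coupled to a cascade

### 3.1 General considerations

We approximate $m$ uniformly by a distribution function with $K$ steps in $[q_0,q_c]$, the last one at $q_c$. In exact identities $m$ and $M$ stand for these step versions, and integrals over $t$ stand for lattice sums. The symbol $o(1)$ denotes a quantity that vanishes as $K,L\to\infty$ and $\eta\to0$, at fixed $D$ and $\mu$.

Let $\pi_\alpha$ be the weights of the Ruelle cascade associated with $m$ [9]. Two leaves $\alpha,\beta$ of its tree have an ultrametric label $q_{\alpha\beta}$, with $q_{\alpha\alpha}=q_c$. For two leaves drawn with these weights, the label has law $dm$. Let $b(\alpha,t)\in\mathbb R^D$ be a Gaussian force whose components are independent and have covariance $q_{\alpha\beta}\,\delta(t-t')$.

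Following Guerra's interpolation [10], in its cascade form [11], we define for $0\le\epsilon\le1$

$$
h_\epsilon[\omega,\alpha]=\int dt\,\Big(\tfrac12|\partial_t\omega|^2+\tfrac12\big(\mu+\epsilon(M_c-\mu)\big)|\omega|^2+\sqrt{1-\epsilon}\,V+\sqrt\epsilon\,b(\alpha,t)\cdot\omega\Big).
$$

A replica is a pair $(\omega_a,\alpha_a)$ drawn with weight $\pi_\alpha e^{-h_\epsilon}$. The symbol $E$ averages over the replicas and all the disorder. We write $q_{ab}$ for the labels, and

$$
y_{ab}=\omega_a-\omega_b,\qquad r_{ab}(t)=\frac{|y_{ab}(t)|^2}{D},\qquad R_{ab,ef}(t,t')=\frac{y_{ab}(t)\cdot y_{ef}(t')}{D}.
$$

In the regularized model all moments of the paths are finite, because $\mu>0$ and $V$ grows at most linearly.

We use two known properties of cascades.

**(I) Invariance** ([11], Lemma 3; [9], Theorem 4.4). Multiply $\pi_\alpha$ by a positive function of independent variables attached to the vertices leading to $\alpha$, and normalize. After a relabelling that preserves the tree, the new weights have the original law. They are independent of the attached variables, which become a branching Markov chain.

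We apply this at fixed $V$; the required exponential moments are finite since $M\ge\mu$. It follows that the law of the labels does not depend on $\epsilon$. Moreover, given all the labels, the law of the paths of any set of replicas depends only on the labels within that set.

**(II) Ghirlanda–Guerra identities** [9]. Condition on the labels of $n$ replicas. For $q<q_c$, let $n_a(q)$ be the number of $b\le n$ with $q_{ab}>q$, including $b=a$. Then $q_{a,n+1}>q$ with probability $(n_a(q)-m(q))/n$. The joint law of the labels of two different pairs is a mixture of $dm\otimes dm$ and of $dm$ carried by the diagonal.

Inside an expectation involving replicas $1,\dots,n$, we define the replica sum by

$$
\sum\nolimits'_b\phi_b=\sum_{b=1}^n\phi_b-n\,\phi_{n+1}.
$$

By exchangeability, the expectation of an ordinary multiple sum over $\{1,\dots,N\}$ is a polynomial in $N$ for $N\ge n$. The primed sum is its value at $N=0$, so primed sums commute. Each primed sum used below is a bounded number of true expectations with bounded coefficients.

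We have $\sum'_b1=0$, and (I) and (II) give $\sum'_b\mathbf 1(q_{ab}>q)=m(q)$. These are the block sizes of a Parisi matrix. Hence an index that enters only through labels and Kronecker symbols can be summed with the usual algebra of such matrices [1]. If $X$ has diagonal element $\tilde X$ and off-diagonal elements $X(q)$, put

$$
\hat X(q)=\tilde X-X(q_c)+\int_q^{q_c}m\,dX,\qquad\text{so that}\qquad
\tilde X-X(q)=\hat X(q_c)-\int_q^{q_c}\frac{d\hat X}{m}. \tag{6}
$$

Then $\widehat{XY}=\hat X\hat Y$. The matrix ${\cal L}(T)_{ab}=\delta_{ab}\sum'_cT(q_{ac})-T(q_{ab})$ has transform

$$
[T](q)\equiv\int_{q_0}^q m\,dT.
$$

Finally, if $X_e$ is a Gaussian field evaluated on replica $e$ and $O$ depends only on paths and labels, Gaussian integration by parts reads

$$
E[OX_e]=-\sum\nolimits'_fE\big[O\,{\rm Cov}(X_e,h_\epsilon[\omega_f,\alpha_f])\big]. \tag{7}
$$

### 3.2 The sum rule

Define $F(\epsilon)$ as in (1), with $h_\epsilon$ in place of $h$ and with counterterm $(1-\epsilon)B_\Lambda(0)/2$. Thus $F(0)=F$. Equation (7) and translation invariance in $t$ give

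$$
\frac{dF}{d\epsilon}=-\frac12E\,B_\Lambda(r_{12})-\frac1{2D}E\Big[q_c|\omega_1|^2-q_{12}\,\omega_1\cdot\omega_2-(M_c-\mu)|\omega_1|^2\Big].
$$

By (I), $\omega_1$ is independent of $q_{12}$, and $q_c-Eq_{12}=M_c-\mu$. The terms in $|\omega|^2$ therefore cancel, leaving

$$
\frac{dF}{d\epsilon}=-\frac12E\Big[B_\Lambda(r_{12})+\frac{q_{12}r_{12}}2\Big].
$$

At $\epsilon=1$ the model is Gaussian. Integrating the force level by level, each Fourier mode contributes

$$
\frac12\ln\frac{k^2+M_c}{k^2+\mu}-\frac12\int_0^{q_c}\frac{dq}{k^2+M(q)} .
$$

Integration with $dk/2\pi$ gives the first two terms of (4).

Define $\rho(q)$ by $\sigma_\Lambda(\rho(q))=q$. For $r\ge r_c/8$, the difference $B_\Lambda-B$ and its first three derivatives are $O(e^{-c\Lambda r})$. Replacing $(B,\bar r)$ by $(B_\Lambda,\rho)$ therefore changes $\bar r$, $\sigma'(\bar r)$ and $B(\bar r)+q\bar r/2$ by $O(D^{-10})$, uniformly in $q$. For a pair of distinct replicas put

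$$
\delta_{ab}(t)=r_{ab}(t)-\rho(q_{ab}),\qquad
\Delta_{ab}(t)=\frac12\int_{\rho(q_{ab})}^{r_{ab}(t)}\big(q_{ab}-\sigma_\Lambda(u)\big)\,du\ \ge0 .
$$

Since $\Delta=B_\Lambda(r)-B_\Lambda(\rho)+q(r-\rho)/2$, we obtain

$$
F=F_{\rm MP}+\frac12\int_0^1d\epsilon\,{\cal V}(\epsilon)+O(D^{-10})+o(1),\qquad {\cal V}(\epsilon)=E\Delta_{12}(t)\ge0. \tag{8}
$$

Our task is to prove that ${\cal V}\ge c/(D\epsilon)$ over a wide range of $\epsilon$.

### 3.3 Equations of motion

Let $O$ be a vector function of the paths and labels of finitely many replicas. Integrate by parts in $\omega_e(t)$ and use (7). The potential gives $(1-\epsilon)\sum'_f\sigma_\Lambda(r_{ef})y_{ef}$. The subtraction of $V(t,0)$ adds a term independent of $f$, whose replica sum is zero. The force gives

$$
-\epsilon\sum\nolimits'_fq_{ef}\,\omega_f=\epsilon\sum\nolimits'_fq_{ef}\,y_{ef}-\epsilon(M_c-\mu)\,\omega_e ,
$$

and the last term cancels the added mass. With $S_{ef}(t)=(1-\epsilon)\big(\sigma_\Lambda(r_{ef}(t))-q_{ef}\big)$, we get

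$$
E\Big[\frac{\delta}{\delta\omega_e(t)}\cdot O\Big]=E\Big[O\cdot\Big((\mu-\partial_t^2)\,\omega_e+\sum\nolimits'_f(q_{ef}+S_{ef})\,y_{ef}\Big)(t)\Big]. \tag{9}
$$

Introduce the mean-field propagator and its differences,

$$
G=\big(\mu-\partial_t^2+{\cal L}(q)\big)^{-1},\qquad \Gamma_{ab,ef}=G_{ae}-G_{be}-G_{af}+G_{bf}.
$$

In the continuum $\hat G(q,t)=e^{-\sqrt M|t|}/(2\sqrt M)$. By (2) and (6), $\Gamma_{ab,ab}(0)=\bar r(q_{ab})+o(1)$.

Fix $q_1<q_c$ larger than the value of $q_0$ at $\mu=\mu_1$. Call a pair *close* if its label is at least $q_1$. If $(a,b)$ is close, ultrametricity implies that $G_{ae}-G_{be}$ either vanishes or involves only labels at least $q_1$, where $M\ge c$. Hence

$$
|\Gamma_{ab,ef}(t)|\le Ce^{-c|t|}\qquad\text{for }(a,b)\text{ close and all }e,f. \tag{10}
$$

This bound is uniform in $\mu$ and in the regularization.

We now invert the linear part of (9). Write (9) for replica $i$ at time $t''$, with

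$$
O=(G_{ai}-G_{bi})(t-t'')\,y_{ef}(t')\,\Psi/D,
$$

where $\Psi$ is a scalar function. Sum over $i$, integrate over $t''$, and use the antisymmetry of $S_{ij}y_{ij}$. For the fluctuation $\xi_{ab,ef}(t,t')=R_{ab,ef}(t,t')-\Gamma_{ab,ef}(t-t')$ this gives the exact identity

$$
E[\xi_{ab,ef}(t,t')\Psi]=\frac1DE[y_{ef}(t')\cdot\partial\Psi]-\frac12\int dt''\sum\nolimits'_{ij}E\big[\Psi\,\Gamma_{ab,ij}(t-t'')\,S_{ij}(t'')\,R_{ef,ij}(t',t'')\big]. \tag{11}
$$

Here $\partial$ is the first-order derivative that maps $y_{ij}(t'')$ to $\Gamma_{ab,ij}(t-t'')$ times the unit matrix. We will use (11) with test functions chosen to control its nonlinear terms, in the spirit of Stein's method [12].

### 3.4 Some explicit estimates

For $r\ge r_c/8$, the function $\sigma_\Lambda$ and its first two derivatives are comparable in size to $r^{-\gamma}$, $r^{-\gamma-1}$ and $r^{-\gamma-2}$. Also $\rho\ge r_c/2$. The integral defining $\Delta$ then gives the following bounds.

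| Region | Lower bound on $\Delta$ | Upper bound on $\lvert S\rvert$ |
|---|---|---|
| $\lvert\delta\rvert\le\rho/2$ | $c\rho^{-1-\gamma}\delta^2$ | $C\rho^{-1-\gamma}\lvert\delta\rvert$ |
| $r>3\rho/2$ | $c\rho^{-\gamma}r$ | $C\rho^{-\gamma}$ |
| $r_c/4\le r<\rho/2$ | $c\,r^{1-\gamma}$ | $Cr^{-\gamma}$ |
| $r<r_c/4$ | $c$ | $C\Lambda^\gamma$ |

For the third line, restrict the integral to $(r,3r/2)$. The fourth follows by monotonicity. Using Taylor's formula in the first region, we find for every pair

$$
S^2(1+r)\le C\Lambda^{2\gamma}\Delta,\qquad
|S-(1-\epsilon)\sigma_\Lambda'(\rho)\delta|\le C\Lambda^\gamma\Delta,\qquad
|\sigma'_\Lambda(\rho)\delta|\le C(1+\Delta). \tag{12}
$$

For a close pair $\rho$ is bounded. Setting $\tilde\delta=\delta\,\mathbf 1(|\delta|\le\rho/2)$, we then also have

$$
\tilde\delta^2+|\delta-\tilde\delta|\le C\Delta,\qquad \min(\delta^2,1)\le C\Delta,\qquad r\le C(1+\Delta). \tag{13}
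$$

We first show that ${\cal V}$ controls the fluctuations at unequal times. Let

$$
\zeta=\mathbf 1(q_{ab}\ge q_1)\,\frac{\xi_{ab,ef}(t,t')}{\sqrt{1+r_{ef}(t')}},
$$

and take $\Psi=\zeta/\sqrt{1+r_{ef}(t')}$ in (11). The left side is $E\zeta^2$. For the first term on the right we use

$$
y_{ef}\cdot\partial R_{ab,ef}=\Gamma_{ab,ab}(0)\,r_{ef}+\Gamma_{ab,ef}R_{ab,ef},\qquad
y_{ef}\cdot\partial r_{ef}=2\Gamma_{ab,ef}\,r_{ef},
$$

which give $|y_{ef}\cdot\partial\Psi|\le C(1+|\zeta|)$. In the second term, $|\Psi R_{ef,ij}|\le|\zeta|\sqrt{r_{ij}}$. Equations (10) and (12) and the Cauchy–Schwarz inequality yield

$$
E\zeta^2\le \frac CD\Big(1+\sqrt{E\zeta^2}\Big)+C\Lambda^\gamma\sqrt{{\cal V}\,E\zeta^2},
\qquad\text{hence}\qquad
E\zeta^2\le C\Lambda^{2\gamma}\Big({\cal V}+\frac1D\Big). \tag{14}
$$

We can now linearize. Suppose that

$$
D^{-1/5}\le\epsilon\le1,\qquad {\cal V}(\epsilon)\le\frac1{D\epsilon}. \tag{15}
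$$

If the second inequality fails, the bound we want already holds. Put

$$
\psi=\tau\tanh\big(\delta_{cd}(0)/\tau\big),\qquad \tau=D^{-1/3}.
$$

The truncation avoids any assumption on higher moments. Let $\Theta$ be a function of the labels, bounded by one, which vanishes unless both $(a,b)$ and $(c,d)$ are close. Apply (11) with $(e,f,t')=(a,b,t)$ and $\Psi=\Theta\psi$. We treat its three terms in turn.

* On the left, $\xi_{ab,ab}(t,t)=\delta_{ab}(t)+O(D^{-10})+o(1)$.

* The first term on the right is $\frac2DE[\Theta\,\psi'\,\Gamma_{ab,cd}R_{ab,cd}]$, where $\psi'$ is the derivative with respect to $\delta_{cd}(0)$. We have $0\le1-\psi'\le\min(1,\delta_{cd}^2/\tau^2)$. By (13) and (14), replacing $\psi'R$ by $\Gamma$ costs at most
$$
\frac CD\Big(\Lambda^\gamma\sqrt{{\cal V}+1/D}+{\cal V}/\tau^2\Big).
$$

* In the last term write
$$
SR-(1-\epsilon)\sigma'_\Lambda(\rho)\,\delta\,\Gamma=S\xi+\big(S-(1-\epsilon)\sigma'_\Lambda(\rho)\delta\big)\Gamma .
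$$
By (12), $|S\xi|\le C\Lambda^\gamma\sqrt\Delta\,|\zeta|$. Since $|\psi|\le\tau$, equations (10), (12) and (14) bound the cost of dropping the right side by $C\tau\Lambda^{2\gamma}({\cal V}+1/D)$.

Under (15), all these errors are at most a constant times ${\cal E}=\Lambda^4D^{-4/3}/\epsilon$. We have proved that, uniformly in $t$ and $\Theta$,

$$
E\,\Theta\psi\Big[\delta_{ab}(t)+\frac{1-\epsilon}2\int dt'\sum\nolimits'_{ef}\Gamma_{ab,ef}(t-t')^2\,\sigma'_\Lambda(\rho(q_{ef}))\,\delta_{ef}(t')\Big]
=\frac2DE\big[\Theta\,\Gamma_{ab,cd}(t)^2\big]+O({\cal E})+o(1). \tag{16}
$$

## 4 Summing over the soft modes

Equation (16) is a linear equation for the covariance of the distances, with a source of order $1/D$. We will pair it with a function that the linear operator almost annihilates, but that has an overlap of order one with the source. The covariance is then forced to be large.

For a function $T(q,t)$ define

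$$
(PT)(q_{ef},t')=\frac12\int dt\sum\nolimits'_{ab}T(q_{ab},t)\,\Gamma_{ab,ef}(t-t')^2 .
$$

This is the longitudinal sector of the fluctuation operator studied in [4]. Expanding the square shows that the integrand, including the factor $1/2$, equals $2(\tilde X-X(q_{ef}))$ for $X=G{\cal L}(T)G$. By (6),

$$
PT(q,\cdot)=2Y(q_c,\cdot)-2\int_q^{q_c}\frac{dY}{m},\qquad
Y(q,t')=\int dt\,[T](q,t)\,\hat G(q,t-t')^2 . \tag{17}
$$

We construct $T$ in the continuum, with the smooth functions $M$ and $m$. There $\hat G^2=e^{-2\sqrt M|t|}/(4M)$ is the Green function of $2{\cal A}$, where

$$
{\cal A}=2M^{3/2}-\tfrac12\sqrt M\,\partial_t^2,\qquad
{\cal A}_M\equiv\frac{\partial{\cal A}}{\partial M}=3\sqrt M-\frac{\partial_t^2}{4\sqrt M}.
$$

Let $W(q,t)$ be smooth and compactly supported in $(q_1,q_c)\times\mathbb R$, and set

$$
N=\frac{\partial_qW}{3\sqrt M},\qquad U=\frac{\partial_qN}{m'},\qquad
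T={\cal A}U-W+\partial_t^2\int_{q_1}^q dp\,\frac{\partial_pW}{12M}. \tag{18}
$$

All three functions are zero for $q<q_1$. Integration by parts gives $[U]=mU-N$. Differentiating (18) gives $\partial_qT={\cal A}\,\partial_qU+{\cal A}_M[U]$. Since $M'=m$, it follows that $[T]={\cal A}[U]$. Thus $Y=[U]/2$, and (17) gives

$$
PT=U. \tag{19}
$$

The same function $T$ can be used in the regularized model. On its support $m$ is bounded below, and the lattice kernels converge with uniform exponential tails. Formula (17) therefore gives $PT=U+o(1)$, uniformly in $q$, both pointwise and in $L^1(dt)$.

By the marginality condition (3), pairing the left side of (16) with $T$ produces the function

$$
\Phi=T-2(1-\epsilon)M^{3/2}U=\Big(2\epsilon M^{3/2}-\tfrac12\sqrt M\,\partial_t^2\Big)U-W+\partial_t^2\int_{q_1}^q dp\,\frac{\partial_pW}{12M}. \tag{20}
$$

The terms of order one have cancelled. The first two remaining terms balance when $W$ has width $w=\sqrt\epsilon$ in $q$ and width $1/w$ in $t$.

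Fix a closed interval $J\subset(q_1,q_c)$ of positive length. Let $\epsilon\le\epsilon_0$, with $\epsilon_0$ so small that the $3w$-neighbourhood of $J$ lies in $(q_1,q_c)$. Let $\chi$ be smooth, supported in $[-1,1]$ and equal to one near zero. For $q_*\in J$, put $z=(q-q_*)/w$, $M_*=M(q_*)$ and $m'_*=m'(q_*)$, and choose

$$
W_{q_*}(q,t)=w^2\chi(z)\Big[\Big(\frac{z^2}2+\frac{2M_*}{3m_*'}\Big)\chi(wt)-\frac{\chi''(wt)}{6m_*'}\Big]. \tag{21}
$$

Then $U$ and $T$ are bounded and vanish for $|t|>1/w$. The first two terms of (20) are $O(w^2)$ and vanish for $|q-q_*|>w$. The last term is $O(w^4)$.

At $q=q_*$ we have $\partial_qW=0$ and $\partial_q^2W=\chi(wt)$, so that

$$
U_{q_*}(q_*,t)=\frac{\chi(wt)}{3\sqrt{M_*}\,m_*'}. \tag{22}
$$

Substituting (22) into (20) shows that the first two terms cancel exactly at $q=q_*$. This is the purpose of the coefficients in (21). It is needed because two different pairs have the same label with positive probability. The function $k(q_*,q)=\int dt\,|\Phi_{q_*}(q,t)|$ therefore satisfies

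$$
k(q_*,q)\le Cw\,\mathbf 1(|q-q_*|\le w)+Cw^3,\qquad k(q_*,q_*)\le Cw^3 . \tag{23}
$$

Now use (16) with $\Theta$ proportional to $\mathbf 1_J(q_{cd})\,T_{q_{cd}}(q_{ab},t)$. Integrate over $t$ and take the replica sum over $a\neq b$. The range of $t$ has length $2/w$. By (19) and (22),

$$
\int dt\sum\nolimits'_{a\ne b}E\big[\mathbf 1_J(q_{cd})\,\Phi_{q_{cd}}(q_{ab},t)\,\delta_{ab}(t)\,\psi\big]
=\frac4D\int_J\frac{dq}{3\sqrt{M(q)}}+O({\cal E}/w)+o(1). \tag{24}
$$

The last bound in (12) shows that the remainder in $PT=U+o(1)$ contributes only $o(1)$ here.

It remains to bound the left side of (24) from above. By (13), replacing $\delta_{ab}$ with $\tilde\delta_{ab}$ costs $O(\tau{\cal V})=O({\cal E})$, and

$$
|\tilde\delta_{ab}(t)\,\psi|\le C\big(\Delta_{ab}(t)+\Delta_{cd}(0)\big).
$$

By (I), the mean of $\Delta_{ab}(t)$ given all the labels is a function $v(q_{ab})$ of its own label, and $\int v\,dm={\cal V}$. By (II), the joint law of $q_{cd}$ and $q_{ab}$ is a mixture of a diagonal part and a product part. The left side of (24) is thus at most

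$$
C\int_Jdm(q_*)\,k(q_*,q_*)\,v(q_*)+C\int_Jdm(q_*)\int dm(q)\,k(q_*,q)\big(v(q)+v(q_*)\big)+O({\cal E}).
$$

An interval of length $2w$ near $J$ has $m$-measure at most $Cw+o(1)$. By (23), the last expression is at most $Cw^2{\cal V}+O({\cal E})+o(1)$. We arrive at

$$
\frac cD\le C\epsilon\,{\cal V}(\epsilon)+C\Lambda^4D^{-4/3}\epsilon^{-3/2}+o(1). \tag{25}
$$

For $\epsilon\ge D^{-1/5}$ the middle term is at most $C(\ln D)^8D^{-31/30}$, which is negligible compared with $1/D$. At fixed $D$ and $\mu$, the $o(1)$ terms are uniform for $q_*\in J$ and $D^{-1/5}\le\epsilon\le\epsilon_0$. Whether or not the second inequality in (15) holds, we conclude that for large $K,L$ and small $\eta$

$$
{\cal V}(\epsilon)\ge\frac c{D\epsilon},\qquad D^{-1/5}\le\epsilon\le\epsilon_0. \tag{26}
$$

Insert (26) into (8), and use ${\cal V}\ge0$ for the other values of $\epsilon$. The free energy $F$ does not depend on $K$ and is nondecreasing in $\Lambda$. Removing the regularization gives

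$$
F_D-F_{\rm MP}\ge\frac c{2D}\Big(\frac15\ln D+\ln\epsilon_0\Big)-O(D^{-10}).
$$

All constants are independent of $\mu\le\mu_1$. This proves the theorem.

## 5 Conclusions

We have shown that, in the phase with continuous replica symmetry breaking, the free energy of the infinitely long polymer lies above its mean-field value by at least $c\ln D/D$. No expansion $F_D=F_{\rm MP}+F_1/D+\cdots$ with finite $F_1$ is possible. In particular, the $D^{-4/3}$ contribution found in [5] cannot be the leading correction, although it may be present as a smaller term. The constants do not depend on the mass, so the bound also applies to the massless polymer when $\gamma>1/2$, where (4) has a finite limit as $\mu\to0$.

The logarithm comes from fluctuations that extend over a length $\epsilon^{-1/2}$ along the polymer and a width $\epsilon^{1/2}$ in the replica hierarchy. The interval $\epsilon<D^{-1/5}$ entered only through the positivity of ${\cal V}$. We have not proved an upper bound, and deciding whether $\ln D/D$ is the exact order requires control of that interval. The construction also needs $m'>0$, so it does not cover the one-step solution found for short-range correlations.
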